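\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{A Dichotomy for Prikry's Perfect Tree Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be a singular cardinal of cofinality $\om$ such that $\mu^\om<\kappa$ for all $\mu<\kappa$, and let $\bP$ be Prikry's forcing with perfect subtrees of $\prod_{n<\om}\kappa_n$, where $\sup_n\kappa_n=\kappa$.
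We give one short proof of the two principal theorems of Dobrinen, Hathaway and Prikry about $\bP$: it is $(\om,\nu)$-distributive for all $\nu<\kappa$ but not for $\nu=\kappa$, and every new $\om$-sequence constructs the generic filter.
A name for an $\om$-sequence is replaced by a labeling of the nodes of a tree.
Either some node has fewer than $\kappa$ labels above it or none does, and these two cases yield the two theorems.
No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

One measure of a forcing is the first cardinal in which it adds an $\om$-sequence.
Solovay asked which cardinals $\kappa$ can occur in this way (see \cite{Namba}).
Tree forcings of Namba \cite{Namba} and Bukovsk\'y \cite{Bukovsky} dealt with regular $\kappa$.
For $\kappa$ of countable cofinality, under the necessary hypothesis that $\mu^\om<\kappa$ for all $\mu<\kappa$, Prikry answered the question using a forcing $\bP$ of perfect trees.
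His result first received a printed proof in the paper of Dobrinen, Hathaway and Prikry \cite[Theorems 3.5 and 4.1]{DHP}.
They also showed that if $\kappa$ is a limit of measurable cardinals, then $\bP$ is \emph{minimal for $\om$-sequences}: the generic filter can be recovered from any new $\om$-sequence of ground model sets \cite[Theorem 6.6]{DHP}.
Related forcings had been studied by Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC}.

In \cite{DHP}, distributivity rests on a partition theorem for Laver-style trees and on stable tree systems, while minimality rests on a recursive thinning by normal measures.
Levine and Mildenberger \cite[Section 2]{LM} shortened the first proof and removed the measurable cardinals from the second.
They treat the two theorems separately.
For distributivity, they follow a fusion by a diagonalization against a family of maximal antichains, one for each $h:\om\to\nu$.
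For minimality, they show the density of \emph{sharp} conditions, in which the children of each splitting node decide incompatible parts of the name.
For classical Namba forcing, Levine \cite[Section 2.1]{Levine} builds conditions of this kind by a transfinite recursion along the children of each splitting node, inside a fusion.

Recall that a forcing satisfies the \emph{$(\om,\nu)$-distributive law} ($(\om,\nu)$-d.l.) iff it adds no function from $\om$ to $\nu$.
It satisfies the \emph{$(\om,\nu,\delta)$-d.l.} iff for every $A:\om\to\nu$ in the extension there is $f:\om\to[\nu]^{\le\delta}$ in $V$ with $A(n)\in f(n)$ for all $n$.

In this paper, distributivity and minimality are proved together, assuming only that $\mu^\om<\kappa$ for all $\mu<\kappa$.
There is a single recursion on conditions, and it does nothing except decide the next value of the name.
It turns the name into a labeling of the full tree, and the rest is counting.
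If some node has fewer than $\kappa$ labels above it, then more than $\kappa$ branches carry the same sequence of labels, and this gives a condition deciding the name.
Otherwise we repeatedly keep one node for each of many labels, and this gives a condition on which the labels determine the branch.
The second step is immediate because a tree is perfect exactly when each of its nodes has $\kappa$ extensions.
So we can choose the values first and the nodes afterwards, and we never have to locate a splitting node or preserve its children.
No normal forms, ranks, games or diagonalizations are needed.
The Sacks-type property of \cite[Theorem 3.9]{DHP} comes out as well.
We do not revisit the results of \cite{DHP} on $\mathfrak h$, $\mathfrak d$, $\mathcal P(\om)/\mathit{fin}$ or uncountable cofinality.

The ingredients have a long history.
Fusion and the ``constant or one-to-one'' pattern go back to Sacks \cite{Sacks}, and decoding a branch from distinct values appears in \cite{BG,DHP,LM,Levine}.
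Our first case uses Cantor's condensation argument.
For non-separable versions of it see Stone \cite{Stone} and Dimonte and Motto Ros \cite{DMR}; for the present trees, compare \cite[Lemma 2.19]{DHP}.
We have not determined how far our second case has a counterpart in the density proof of \cite{LM} or in Section 6 of \cite{BC}, and we claim no priority for that step by itself.
The contribution is the reduction of both theorems to Lemma \ref{dichotomy}.
Apart from the basic theory of forcing and K\"onig's inequality, everything we use is proved below.

\section{Definitions and Basic Lemmas}

\subsection{Basic Definitions}

\begin{convention}
Throughout, $\langle\kappa_n:n<\om\rangle$ is a strictly increasing sequence of infinite regular cardinals, and $\kappa$ is its supremum.
\end{convention}

Except in Section \ref{arith}, we also keep the standing hypothesis of \cite{DHP}.
It holds automatically when the $\kappa_n$ are measurable.

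\begin{assumption}\label{assump}
$\mu^\om<\kappa$ for every $\mu<\kappa$.
\end{assumption}

Let $X=\prod_{n<\om}\kappa_n$, and let $N$ be the set of finite initial segments of members of $X$, called \emph{nodes}.
We write $|s|$ for the length of $s$, $\sqsubseteq$ for extension, and $\sqsubset$ for proper extension.
Put $B_s=\{x\in X:s\sqsubset x\}$.
We have $|N|=\kappa$, and by K\"onig's inequality,
\begin{equation}\label{konig}
\kappa=\sum_{n\ge|s|}\kappa_n<\prod_{n\ge|s|}\kappa_{n+1}\le|B_s|.
\end{equation}

A \emph{tree} is a non-empty set $T\subseteq N$ closed under initial segments.
A \emph{branch} of $T$ is an $x\in X$ whose finite initial segments all lie in $T$, and $[T]$ is the set of branches.
Both $X$ and $[T]$ are reinterpreted in generic extensions.
For $t\in T$, the tree $T|t$ consists of the nodes of $T$ comparable with $t$.

\begin{definition}
A tree $T$ is \emph{perfect} iff for all $t\in T$ and $n<\om$, some extension of $t$ has at least $\kappa_n$ children in $T$.
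The forcing $\bP$ consists of the perfect trees, with $S\le T$ iff $S\subseteq T$.
\end{definition}

\begin{observation}\label{count}\
\begin{itemize}
\item[1)] A tree $T$ is perfect iff every $t\in T$ has $\kappa$ extensions in $T$.
\item[2)] For each $n$, any set of $\kappa$ nodes contains $\kappa_n$ nodes of the same length.
\end{itemize}
\end{observation}

\begin{proof}
The forward direction of 1) is clear.
Conversely, if every extension of $t$ has fewer than $\kappa_n$ children in $T$, then $t$ has at most $\kappa_n$ extensions in $T$.
A counterexample to 2) would have size at most $\kappa_n\cdot\om<\kappa$.
\end{proof}

The next fact is standard.

\begin{fact}\label{branch}
If $G$ is $\bP$-generic over $V$, then there is $g\in X$ in $V[G]$ such that $G=\{T\in\bP:g\in[T]\}$.
\end{fact}

\begin{proof}
For each $n$, the conditions $T|t$ with $|t|=n$ are dense, so $N|t\in G$ for some $t$ of length $n$.
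Any two members of $G$ share a node of each length.
Hence these nodes $t$ form a chain, and their union $g$ is a branch of every member of $G$.
Now let $T\in\bP\setminus G$.
Every condition $S$ either satisfies $S\le T$ or has an extension $S|t$ with $t\notin T$.
So some such $S|t$ is in $G$, whence $t\sqsubset g$ and $g\notin[T]$.
\end{proof}

We write $\dot g$ for a name for this generic branch, and $V(A)$ for the least inner model that includes $V$ and contains $A$.

\subsection{Embeddings and Names}

\begin{definition}
A map $e:N\to N$ is an \emph{even embedding} iff $e(\emptyset)=\emptyset$ and, for every $s\in N$, the nodes $e(s\cat i)$ for $i<\kappa_{|s|}$ are distinct extensions of $e(s)$, all of the same length.
For a tree $H$, let $H^e$ be the tree of initial segments of the nodes $e(s)$, $s\in H$.
For $x\in X$, let $\bar e(x)=\bigcup_n e(x\res n)$.
\end{definition}

\begin{lemma}\label{embed}
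If $e$ is an even embedding and $H\in\bP$, then $H^e\in\bP$.
In any generic extension, every branch of $H^e$ equals $\bar e(x)$ for some $x\in[H]$.
\end{lemma}

\begin{proof}
The map $e$ preserves proper extension and incomparability.
So it is one-to-one, and $e(s)\sqsubset e(r)$ iff $s\sqsubset r$.
By Observation \ref{count}, $H^e$ is perfect.

Let $y\in[H^e]$; we build $x$ by recursion, starting from $e(\emptyset)\sqsubset y$.
Suppose $s\in H$ and $e(s)\sqsubset y$, and let $m$ be the common length of the nodes $e(s\cat i)$.
Take $r\in H$ with $y\res m\sqsubseteq e(r)$.
Then $e(s)\sqsubset e(r)$, so $s\cat i\sqsubseteq r$ for some $i$.
Thus $s\cat i\in H$ and $e(s\cat i)=y\res m$, and the recursion continues.
\end{proof}

\begin{definition}
A \emph{labeling} is a function $\ell\in V$ with domain $N$; its values are \emph{labels}.
For $x\in X$, let $\bar\ell(x)=\langle\ell(x\res n):n<\om\rangle$.
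\end{definition}

\begin{lemma}[Reading a Name]\label{read}
Suppose $T\forces\dot A:\om\to\check V$.
Then there are an even embedding $e$ and a labeling $\ell$ such that, for every $H\in\bP$, we have $H^e\le T$ and
$$H^e\forces(\exists x\in[H])\ \big(\dot g=\bar e(x)\text{ and }\dot A=\bar\ell(x)\big).$$
Each label is forced by some condition below $T$ to be a value of $\dot A$.
\end{lemma}

\begin{proof}
By recursion on $|s|$ we choose $e(s)$, $\ell(s)$ and $T_s\le T$ so that
$$e(s)\in T_s\qquad\text{and}\qquad T_s\forces\dot A(|s|)=\ell(s).$$
Let $e(\emptyset)=\emptyset$, and let $T_\emptyset\le T$ decide $\dot A(0)$.
Given $e(s)$ and $T_s$, use Observation \ref{count} to choose distinct extensions $e(s\cat i)\in T_s$ of $e(s)$, for $i<\kappa_{|s|}$, all of the same length.
Let $T_{s\cat i}\le T_s|e(s\cat i)$ decide $\dot A(|s|+1)$.
This tree contains $e(s\cat i)$, its only possible node of that length.

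Whenever $s\sqsubseteq r$ we have $e(r)\in T_r\subseteq T_s$.
In particular $H^e\le T$.
Let $G$ be generic with $H^e\in G$.
By Lemma \ref{embed}, $g=\bar e(x)$ for some $x\in[H]$.
For all $m\ge n$ we have $e(x\res m)\in T_{x\res n}$, so $g\in[T_{x\res n}]$.
By Fact \ref{branch}, $T_{x\res n}\in G$, and therefore $\dot A_G(n)=\ell(x\res n)$.
\end{proof}

\section{A Dichotomy for Labelings}

This section contains the combinatorial part of the proof.
Names and the forcing relation play no role in it.

\begin{lemma}[Constant or Decodable]\label{dichotomy}
For every labeling $\ell$ there is $H\in\bP$ satisfying one of the following:
\begin{itemize}
\item[1)] There is $h\in V$ such that $\ell(s)=h(|s|)$ for all $s\in H$.
\item[2)] In any generic extension, every $y\in[H]$ belongs to $V(\bar\ell(y))$.
\end{itemize}
If there are fewer than $\kappa$ labels, then $H$ can be chosen to satisfy 1).
\end{lemma}

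\begin{proof}
\underline{Case 1}: The extensions of some node $s_0$ carry only $\mu<\kappa$ labels.

Then $\bar\ell$ takes at most $\mu^\om<\kappa$ values on $B_{s_0}$.
By (\ref{konig}), it takes some value $h$ on a set $Y$ of size greater than $\kappa$.
Let
$$H=\{s\in N:|Y\cap B_s|>\kappa\}.$$
This is a tree, and $\ell(s)=h(|s|)$ for all $s\in H$.
The set $Y\setminus[H]$ is the union of the sets $Y\cap B_s$ for $s\notin H$, so it has size at most $\kappa\cdot\kappa=\kappa$.
Hence each $s\in H$ lies on more than $\kappa$ branches of $H$.
A node with only $\lambda<\kappa$ extensions in $H$ lies on at most $\lambda^\om<\kappa$ branches of $H$.
So each $s\in H$ has $\kappa$ extensions in $H$, and $H$ is perfect.

\underline{Case 2}: The extensions of every node carry $\kappa$ labels.

Define an even embedding $d$ as follows.
Given $d(s)$, take $\kappa$ extensions of it with pairwise distinct labels.
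By Observation \ref{count}, $\kappa_{|s|}$ of them have a common length $m_s$; list these as the nodes $d(s\cat i)$.
Let $H=N^d$.
By Lemma \ref{embed}, $H$ is perfect, and any branch $y$ of $H$ in a generic extension has the form $\bar d(z)$.
If $s=z\res n$, then $y\res m_s=d(s\cat z(n))$, so
$$z(n)\text{ is the unique }i<\kappa_n\text{ such that }\ell(d(s\cat i))=\bar\ell(y)(m_s).$$
This recursion computes $z$, and hence $y$, from $\bar\ell(y)$ and the ground model functions $d$ and $\ell$.
Thus 2) holds.
\end{proof}

\section{Distributivity and Minimality of $\om$-Sequences}

We now apply the dichotomy to the labeling that comes from a name.

\begin{theorem}\label{main}
Suppose $T\forces\dot A:\om\to\check V$.
Then there is $Q\le T$ satisfying one of the following:
\begin{itemize}
\item[1)] $Q\forces\dot A=\check h$ for some $h\in V$.
\item[2)] $Q\forces\dot G\in\check V(\dot A)$.
\end{itemize}
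If $T\forces\dot A:\om\to\check\nu$ for some $\nu<\kappa$, then $Q$ can be chosen to satisfy 1).
\end{theorem}

\begin{proof}
Take $e$ and $\ell$ from Lemma \ref{read}, take $H$ from Lemma \ref{dichotomy}, and let $Q=H^e$.
Let $G$ be generic with $Q\in G$, and let $A=\dot A_G$.
Then $g=\bar e(x)$ and $A=\bar\ell(x)$ for some $x\in[H]$.
If $H$ satisfies 1) of Lemma \ref{dichotomy}, then $A=h$.
If $H$ satisfies 2), then $V(A)$ contains $x$, hence $g$, and hence $G$ by Fact \ref{branch}.
Finally, if $T\forces\dot A:\om\to\check\nu$, then all labels lie in $\nu$, so the last clause of Lemma \ref{dichotomy} applies.
\end{proof}

\begin{cor}[Prikry; {\cite[Theorems 3.5 and 4.1]{DHP}}]\label{dist}
$\bP$ satisfies the $(\om,\nu)$-\textnormal{d.l.} for every $\nu<\kappa$.
For every $\delta<\kappa$ the $(\om,\kappa,\delta)$-\textnormal{d.l.} fails, and so the $(\om,\kappa)$-\textnormal{d.l.} fails.
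\end{cor}

\begin{proof}
The first statement is the last clause of Theorem \ref{main}.
For the second, let $f:\om\to[\kappa]^{\le\delta}$ be in $V$.
Fewer than $\kappa$ nodes $t$ satisfy $t(n)\in f(n)$ for all $n<|t|$.
So every condition $T$ has a node $t$ which does not, and $T|t$ forces that $\dot g(n)\notin f(n)$ for some $n$.
\end{proof}

\begin{cor}[{\cite[Theorem 6.6]{DHP}} for measurable $\kappa_n$; \cite{LM} in general]\label{min}
If $T$ forces that $\dot A:\om\to\check V$ and $\dot A\notin\check V$, then $T\forces\dot G\in\check V(\dot A)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to each $T'\le T$.
Alternative 1) is excluded, so the conditions satisfying 2) are dense below $T$.
\end{proof}

Another choice of $H$ in Lemma \ref{read} gives the Sacks-type property.

\begin{cor}[{\cite[Theorem 3.9]{DHP}}]
Let $\mu:\om\to\kappa\setminus\{0\}$ be non-decreasing with limit $\kappa$, and suppose $T\forces\dot A:\om\to\check V$.
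Then there are $Q\le T$ and $f\in V$ such that $|f(n)|\le\mu(n)$ and $Q\forces\dot A(n)\in\check f(n)$ for all $n$.
\end{cor}

\begin{proof}
Let $\lambda_j=1$ if $\mu(j)$ is finite, and $\lambda_j=\min\{\kappa_j,|\mu(j)|\}$ otherwise.
The tree $H=\{s\in N:(\forall j<|s|)\,s(j)<\lambda_j\}$ is perfect, because the $\lambda_j$ converge to $\kappa$.
It has at most $\mu(n)$ nodes of length $n$.
With $e$ and $\ell$ as in Lemma \ref{read}, let $Q=H^e$, and let $f(n)$ be the set of labels of these nodes.
\end{proof}

\section{Cardinal Arithmetic and an Open Problem}\label{arith}

We close by dropping Assumption \ref{assump}.
Corollary \ref{dist} then fails, for a familiar reason.
If $\mu<\kappa\le\mu^\om$ and $\langle r_\alpha:\alpha<\kappa\rangle$ lists distinct members of ${}^\om\mu$, then $(n,k)\mapsto r_{g(n)}(k)$ is a new function from $\om\times\om$ to $\mu$.
However, the assumption entered the proof of Theorem \ref{main} only in Case 1 of Lemma \ref{dichotomy}, so part of the theorem survives.

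\begin{proposition}
Without Assumption \ref{assump}, let $G$ be $\bP$-generic and let $A:\om\to V$ be in $V[G]$.
Then either $G\in V(A)$, or the range of $A$ is included in a ground model set of size less than $\kappa$ in $V$.
\end{proposition}

\begin{proof}
Argue as for Theorem \ref{main}, but in Case 1 take $H=N|s_0$.
Then $H^e$ forces the range of $\dot A$ to be included in $\{\ell(s):s\in H\}$, which has size less than $\kappa$.
\end{proof}

Our method does not settle what happens to the remaining sequences.

\begin{question}
Is $\bP$ minimal for $\om$-sequences when $\mu^\om>\kappa$ for some $\mu<\kappa$?
\end{question}

\end{document}
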